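\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dW}{\mathrm{d}_1}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dP}{\mathrm{d}_1^{\mathcal{P}(\mathbb{R}^d)}}

\title[Uniqueness recovery by common noise]{A short proof of uniqueness recovery for McKean--Vlasov equations with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maillet showed that a McKean--Vlasov equation with a non-convex confinement, a strong quadratic attraction and only a common noise converges exponentially fast to a unique invariant measure. We give an elementary proof which needs no reflection coupling and quotes no ergodic theorem. It rests on one application of Girsanov's theorem, which shows both that the Langevin kernel is a contraction and that the conditional mean nearly follows this kernel. A separate example shows that uniqueness can fail when the attraction is weak.
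\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60H10, 60H15, 37A25.

\noindent\textbf{Keywords}: McKean--Vlasov equation, Common noise, Invariant measure, Girsanov theorem.

\section{Introduction}

This note concerns the stochastic Fokker--Planck equation
\begin{equation}\label{eq:spde}
\dd_t m_t=\nabla\cdot\Big(\frac{\sigma_0^2}{2}\nabla m_t+m_t\big(\nabla V+\alpha(\cdot-M_t)\big)\Big)\dd t-\sigma_0\nabla m_t\cdot\dd B^0_t
\end{equation}
on $[0,+\infty)\times\R^d$. Here $M_t=\int x\,m_t(\dd x)$, the constants $\alpha$ and $\sigma_0$ are positive, $B^0$ is a $d$-dimensional Brownian motion, and $V$ is confining but need not be convex. Without noise, the Dirac mass at each critical point of $V$ would be stationary. The main result of Maillet \cite[Theorem 2]{Mai} says that the noise removes this multiplicity. If $\nabla V$ is $L_V$-Lipschitz, the laws $P_t$ and $Q_t$ of two solutions satisfy
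\begin{equation}\label{eq:maillet}
\dP(P_t,Q_t)\le C\big(e^{-\ell\sigma_0^2t}+e^{-(\alpha-2L_V)t}\big)
\end{equation}
for some $\ell>0$, so that the invariant measure is unique when $\alpha>2L_V$. Our purpose is to prove this by simpler means.

\medskip
\noindent\textbf{Probabilistic setting.} The framework is that of \cite{Mai}. A filtered space $(\Omega^0,\mathcal F^0,\mathbb F^0,\p^0)$ carries $B^0$ and an $\mathcal F^0_0$-measurable random measure $m_0$ with law $P_0$. On its product with a second space $(\Omega^1,\mathcal F^1,\p^1)$ we solve
\begin{equation}\label{eq:sde}
\dd X_t=-\nabla V(X_t)\,\dd t-\alpha\big(X_t-\E_1[X_t]\big)\dd t+\sigma_0\,\dd B^0_t,
\end{equation}
where $\E_i$ is integration against $\p^i$ and $X_0$ has law $m_0$ under $\p^1$. The solution $m_t$ of \eqref{eq:spde} is the law of $X_t$ under $\p^1$; see \cite{LSZ} for the equivalence of the two equations. For a fixed path of $B^0$, the curve $X_t-\sigma_0B^0_t$ solves a Lipschitz ordinary differential equation in $L^2(\Omega^1)$. In particular, $m_t$ is a continuous function of the two independent inputs $m_0$ and $B^0$.

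\medskip
\noindent\textbf{Literature.} The proof in \cite{Mai} couples two solutions by reflecting the common noise along the difference of their conditional means. The reflection is cut off near the diagonal, the Euclidean norm is smoothed so that It\^o's formula applies, and the distance is measured through the concave function of Eberle \cite{Ebe}, whose differential inequality is quoted. Both regularisations are then removed. Reflection couplings also underlie the extension to a small idiosyncratic noise by Delarue, Maillet and Tanr\'e \cite{DMT} and the one-dimensional results of Bao and Wang \cite{BW}. Chen, Li and Yuan \cite{CLY} allow more general coefficients, but assume global dissipativity.

From \cite{Mai} we keep the candidate invariant measure and the reduction to the conditional mean through the decay of the variance. Our other tools also have precedents. Tuning the weight in a distance to obtain a contraction in one step is the idea of Hairer and Mattingly's proof of Harris' theorem \cite{HM}. Distances mixing total variation and Wasserstein terms are used by Eberle and Majka \cite{EM} and by De Bortoli and Durmus \cite{DD}, who obtain estimates close to our \eqref{eq:contraction} from couplings of Euler schemes. Steering a diffusion to a new starting point is coupling by change of measure \cite{ATW}, which Huang \cite{Hua} applied to conditional McKean--Vlasov equations. The final recursion is standard in the perturbation theory of Markov chains \cite{RS}.

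\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:existence} gives the assumption, the variance estimate and the invariant measure. Section \ref{sec:main} states and proves the theorem. Appendix \ref{app}, which the proof does not use, explains why uniqueness requires a condition on $\alpha$.

\medskip
\noindent\textbf{Definitions and notation.} We write $\cP_p(E)$ for the probability measures with a finite $p$-th moment on a metric space $E$, and $\|m\|_2=(\int|x|^2m(\dd x))^{1/2}$. For $\mu,\nu\in\cP_1(\R^d)$, let
\begin{equation}\label{eq:dual}
\dTV(\mu,\nu)=\sup_{0\le f\le1}\int f\,\dd(\mu-\nu),\qquad
\dW(\mu,\nu)=\sup_{\mathrm{Lip}(f)\le1}\int f\,\dd(\mu-\nu).
\end{equation}
By Kantorovich--Rubinstein duality, $\dW(\mu,\nu)$ is also the minimum of $\int|x-y|\,\dd\Gamma$ over the couplings $\Gamma$ of $\mu$ and $\nu$. The Wasserstein distance of order one over the metric space $(\cP_1(\R^d),\dW)$ is denoted by $\dP$. We write $\cL(\cdot)$ for a law and $P_t=\cL(m_t)$. An \emph{invariant measure} is a $P_0\in\cP_2(\cP_2(\R^d))$ such that $P_t=P_0$ for all $t$.

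\medskip
\noindent\textbf{Our contribution.} We never couple two solutions of \eqref{eq:sde}. Instead, we compare the law of $M_t$ with the Gibbs measure in the distance $\dTV+\beta\,\dW$. The two terms can be estimated separately, the first by Girsanov's theorem and the second by Gronwall's lemma, so no coupling has to be good for both at once. The reflected system, its two regularisations and the concave function all disappear.

\section{Decay of the variance and existence of an invariant measure}\label{sec:existence}

\begin{assumption}\label{A}
The potential $V:\R^d\to\R$ is differentiable, and:
\begin{itemize}
\item[\rm(A1)] there is a function $\kappa$ with $\limsup_{r\to\infty}\kappa(r)>0$ such that
\[
(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge\kappa(|x-y|)\,|x-y|^2,\qquad x,y\in\R^d;
\]
\item[\rm(A2)] $\nabla V$ is $L_V$-Lipschitz.
\end{itemize}
\end{assumption}

\subsubsection*{About the assumption} It is in force throughout. It is \cite[Assumption 5]{Mai} without the twice differentiability of $V$ and the integrability condition on $\kappa$, which we do not need. We fix a real number $\Lambda\le L_V$ such that
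\begin{equation}\label{eq:onesided}
(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge-\Lambda|x-y|^2,\qquad x,y\in\R^d.
\end{equation}
One may always take $\Lambda=L_V$.

Choose $r_0>0$ with $c:=\kappa(r_0)>0$, and set $R=(c+L_V)r_0$. Cut the segment $[y,x]$ into pieces of length $r_0$ and one shorter piece. Applying (A1) to the former and (A2) to the latter gives
\begin{equation}\label{eq:dissip}
(\nabla V(x)-\nabla V(y))\cdot\frac{x-y}{|x-y|}\ge c|x-y|-R,\qquad x\ne y.
\end{equation}
Thus $V$ grows at least quadratically, and the probability measure $\pi(\dd x)\propto e^{-2V(x)/\sigma_0^2}\dd x$ has moments of all orders. We use the classical fact that $\pi$ is stationary for the Langevin equation
\begin{equation}\label{eq:langevin}
\dd S_t=-\nabla V(S_t)\,\dd t+\sigma_0\,\dd B^0_t.
\end{equation}

\begin{lemma}\label{lem:var}
Let $v_t=\E_1[|X_t-M_t|^2]^{1/2}$ and $\gamma=\alpha-\Lambda$. Almost surely, $v_t\le v_0e^{-\gamma t}$ for all $t\ge0$, and
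\[
\dd M_t=\big(-\nabla V(M_t)+u_t\big)\dd t+\sigma_0\,\dd B^0_t
\]
for a continuous $\mathbb F^0$-adapted process $u$ with $|u_t|\le L_Vv_t$.
\end{lemma}

\begin{proof}
Applying $\E_1$ to \eqref{eq:sde} gives the equation for $M$ with $u_t=\E_1[\nabla V(M_t)-\nabla V(X_t)]$, and $|u_t|\le L_Vv_t$ by (A2). The noise cancels in $\xi_t=X_t-M_t$, which satisfies
\[
\dot\xi_t=-\big(\nabla V(X_t)-\nabla V(M_t)\big)-\alpha\xi_t-u_t.
\]
Since $\E_1[\xi_t]\cdot u_t=0$, inequality \eqref{eq:onesided} gives $\frac{\dd}{\dd t}v_t^2=2\E_1[\xi_t\cdot\dot\xi_t]\le-2\gamma v_t^2$.
\end{proof}

\begin{proposition}\label{prop:inv}
The image $\bar P$ of $\pi$ under $x\mapsto\delta_x$ is an invariant measure.
\end{proposition}

\begin{proof}
If $P_0=\bar P$, then $v_0=0$ and $\cL(M_0)=\pi$. By Lemma \ref{lem:var}, $m_t=\delta_{M_t}$ and $M$ solves \eqref{eq:langevin}. Hence $\cL(M_t)=\pi$ and $P_t=\bar P$.
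\end{proof}

\section{Exponential convergence and uniqueness of the invariant measure}\label{sec:main}

\subsection{The result and its discussion}

\begin{theorem}\label{th}
Under Assumption \ref{A}, there are constants $\ell,C>0$, depending only on $V$ and $\sigma_0$, such that for all $\alpha>0$, $P_0\in\cP_2(\cP_2(\R^d))$ and $t\ge0$,
\begin{equation}\label{eq:main}
\dP(P_t,\bar P)\le C\Big(1+\int\|m\|_2\,P_0(\dd m)\Big)\big(e^{-\ell\sigma_0^2t}+e^{-(\alpha-\Lambda)t}\big).
\end{equation}
In particular, \eqref{eq:maillet} holds for all $P_0,Q_0\in\cP_2(\cP_2(\R^d))$, with a constant that also depends on $P_0$ and $Q_0$. If $\alpha>\Lambda$, and so whenever $\alpha>L_V$, then $\bar P$ is the only invariant measure.
\end{theorem}

This contains \cite[Theorem 2]{Mai}. Two points in the wording of that statement deserve comment. First, it refers to the uniform convexity hypothesis of an earlier section, although its proof uses the non-convex one. Both readings are covered here: for convex $V$ we may take $\Lambda\le0$, and uniqueness then holds for every $\alpha>0$. Second, it displays no condition on $\alpha$, but its uniqueness assertion is deduced from \eqref{eq:maillet}, which gives convergence only for $\alpha>2L_V$. Appendix \ref{app} shows that some condition is necessary for non-convex $V$.

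\subsection{Proof of Theorem \ref{th}}

Let $K$ be the transition kernel of \eqref{eq:langevin} at time one. Thus $\mu K=\cL(S_1)$ when $\cL(S_0)=\mu$, and $\pi K=\pi$.

\medskip
\noindent\textit{Proof outline.} Step 1 bounds the effect of an extra drift in \eqref{eq:langevin}. Step 2 treats a change of starting point as such a drift and deduces that $K$ is a contraction. Step 3 applies both facts to $M$, and Step 4 returns to $m$.

\begin{proof}
\textit{Step 1:} \textbf{The effect of a bounded drift.}
Suppose that $Y_0$ is integrable and that, on $[0,1]$,
\[
\dd Y_t=\big(-\nabla V(Y_t)+u_t\big)\dd t+\sigma_0\,\dd B^0_t,
\]
where $u$ is progressively measurable and $|u_t|\le A$ for a constant $A$. We claim that
\begin{align}
\dW\big(\cL(Y_1),\cL(Y_0)K\big)&\le e^{L_V}A,\label{eq:pertW}\\
\dTV\big(\cL(Y_1),\cL(Y_0)K\big)&\le\psi(A):=\big(1-e^{-A^2/(4\sigma_0^2)}\big)^{1/2}.\label{eq:pertTV}
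\end{align}
Step 2 will use that $\psi(A)<1$, and Step 3 that $\psi(A)\le A/(2\sigma_0)$.

If $S$ solves \eqref{eq:langevin} with $S_0=Y_0$, Gronwall's lemma gives $|Y_1-S_1|\le e^{L_V}A$, hence \eqref{eq:pertW}.

Next, let $N_t=-\sigma_0^{-1}\int_0^tu_s\cdot\dd B^0_s$ and $\rho=\exp(N_1-\frac12\langle N\rangle_1)$, and note that $\langle N\rangle_1\le A^2/\sigma_0^2$. By Girsanov's theorem, under the probability with density $\rho$ the process $Y$ is a weak solution of \eqref{eq:langevin} with unchanged initial law, so $Y_1$ has law $\cL(Y_0)K$. The left side of \eqref{eq:pertTV} is therefore at most $\tau:=\frac12\E_0|\rho-1|$. Now $\sqrt\rho$ is the product of $e^{-\langle N\rangle_1/8}$ and $\exp(\frac12N_1-\frac18\langle N\rangle_1)$, and the latter has mean one. By Cauchy--Schwarz (this is Le Cam's inequality),
\[
e^{-A^2/(4\sigma_0^2)}\le\big(\E_0\sqrt\rho\,\big)^2\le\E_0[\min(\rho,1)]\;\E_0[\max(\rho,1)]=(1-\tau)(1+\tau).
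\]
This proves \eqref{eq:pertTV}.

\medskip
\textit{Step 2:} \textbf{Contraction of the Langevin kernel.}
We show that there are $\beta>0$ and $\theta\in(0,1)$, depending only on $V$ and $\sigma_0$, such that the distance $D=\dTV+\beta\,\dW$ satisfies
\begin{equation}\label{eq:contraction}
D(\mu K,\nu K)\le\theta D(\mu,\nu),\qquad\mu,\nu\in\cP_1(\R^d).
\end{equation}

Let $S^x$ and $S^y$ solve \eqref{eq:langevin} from $x$ and $y$. By \eqref{eq:dissip}, $r_t=|S^x_t-S^y_t|$ satisfies $\dot r_t\le-cr_t+R$ whenever it is positive. With $\eta=1-e^{-c}$, this gives
\begin{equation}\label{eq:diracW}
\dW(\delta_xK,\delta_yK)\le(1-\eta)|x-y|+R.
\end{equation}
The process $Y_t=S^x_t+(1-t)(y-x)$ starts at $y$ and ends at $S^x_1$. It has the form considered in Step 1, with
\[
u_t=\nabla V(Y_t)-\nabla V(S^x_t)+x-y,\qquad A=(L_V+1)|x-y|.
\]
Set $R_1=4R/\eta$ and $\varepsilon=1-\psi((L_V+1)R_1)>0$. Then
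\begin{equation}\label{eq:diracTV}
\dTV(\delta_xK,\delta_yK)\le1-\varepsilon+\varepsilon|x-y|/R_1.
\end{equation}
Indeed, this follows from \eqref{eq:pertTV} if $|x-y|\le R_1$, and otherwise the right side exceeds one. Take $\beta=\varepsilon/(2R)$, so that $\varepsilon/R_1=\beta\eta/2$, and $\theta=1-\frac12\min(\varepsilon,\eta)$. Adding $\beta$ times \eqref{eq:diracW} to \eqref{eq:diracTV} yields
\[
D(\delta_xK,\delta_yK)\le1-\frac\varepsilon2+\Big(1-\frac\eta2\Big)\beta|x-y|\le\theta\big(1+\beta|x-y|\big).
\]

For general $\mu\ne\nu$, the Jordan decomposition reads $\mu-\nu=p(\mu'-\nu')$, with $p=\dTV(\mu,\nu)$ and $\mu',\nu'\in\cP_1(\R^d)$. Let $\Gamma$ be an optimal coupling for $\dW(\mu',\nu')$. Then $\mu K-\nu K=p\int(\delta_xK-\delta_yK)\,\dd\Gamma$, so by \eqref{eq:dual},
\[
D(\mu K,\nu K)\le p\int D(\delta_xK,\delta_yK)\,\dd\Gamma\le\theta\big(p+\beta p\,\dW(\mu',\nu')\big)=\theta D(\mu,\nu).
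\]

\medskip
\textit{Step 3:} \textbf{Convergence of the conditional mean.}
Assume for now that $m_0$ is deterministic. Below, $C$ depends only on $V$ and $\sigma_0$ and may change from line to line. Let $w(t)=D(\cL(M_t),\pi)$. Since $\gamma\ge-L_V$, Lemma \ref{lem:var} allows us to apply Step 1 to $M$ on $[t,t+1]$, with $A=L_Ve^{L_V}v_0e^{-\gamma t}$. Together with \eqref{eq:contraction}, this gives
\begin{equation}\label{eq:rec}
\begin{aligned}
w(t+1)&\le D\big(\cL(M_t)K,\pi K\big)+D\big(\cL(M_{t+1}),\cL(M_t)K\big)\\
&\le\theta w(t)+Cv_0e^{-\gamma t}.
\end{aligned}
\end{equation}
Let $q=\max(\sqrt\theta,e^{-\gamma})$ and $\tilde w(t)=q^{-t}w(t)$. Then
\[
\tilde w(t+1)\le\sqrt\theta\,\tilde w(t)+Cv_0.
\]
For $t\in[0,1]$, Lemma \ref{lem:var} and Gronwall's lemma give $\E_0|M_t|\le C(1+|M_0|+v_0)$. As $|M_0|^2+v_0^2=\|m_0\|_2^2$, we get $\tilde w\le C(1+\|m_0\|_2)$ on $[0,1]$, and then on $[0,+\infty)$ by summing a geometric series. Thus
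\begin{equation}\label{eq:mean}
\dW(\cL(M_t),\pi)\le w(t)/\beta\le C(1+\|m_0\|_2)\,q^t.
\end{equation}

\medskip
\textit{Step 4:} \textbf{Back to the conditional law.}
The map $x\mapsto\delta_x$ is an isometry for $\dW$, and $\dW(m_t,\delta_{M_t})\le v_t\le v_0q^t$. Hence, by \eqref{eq:mean},
\[
\dP(P_t,\bar P)\le\E_0\big[\dW(m_t,\delta_{M_t})\big]+\dW(\cL(M_t),\pi)\le C(1+\|m_0\|_2)\,q^t.
\]
Defining $\ell$ by $e^{-\ell\sigma_0^2}=\sqrt\theta$, we obtain \eqref{eq:main} for deterministic $m_0$. In general, $m_0$ is independent of $B^0$, so $P_t$ is the average under $P_0$ of the laws issued from deterministic initial conditions. Convexity of the Wasserstein distance then gives \eqref{eq:main}.

The triangle inequality and $\Lambda\le2L_V$ give \eqref{eq:maillet}. Finally, $\bar P$ is invariant by Proposition \ref{prop:inv}. If $\alpha>\Lambda$ and $P_0$ is invariant, letting $t\to\infty$ in \eqref{eq:main} shows that $P_0=\bar P$.
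\end{proof}

\begin{remark}
Our $\ell$ is an explicit function of $c$, $R$, $L_V$ and $\sigma_0$, independent of $\alpha$ and of the dimension. The statement in \cite{Mai} leaves $\ell$ unspecified, and its proof takes a different value from \cite{Ebe}. Any such rate can be carried through our argument. Suppose that $K$ contracts, by a factor $e^{-\lambda}$, a distance bounded above and below by positive multiples of $\dW$. Use that distance for $D$ and take $q=\max(e^{-\lambda},e^{-(\alpha-2L_V)})$. By \eqref{eq:pertW}, the recursion \eqref{eq:rec} becomes $\tilde w(t+1)\le\tilde w(t)+Cv_0e^{-L_Vt}$. So $\tilde w$ is bounded, and \eqref{eq:maillet} holds with $\ell\sigma_0^2=\lambda$.
\end{remark}

\appendix

\section{Non-uniqueness under weak attraction}\label{app}

The example below is suggested by the fact that isotropic Brownian flows of gradient type separate nearby points in high dimension \cite{LJ,BH}. The proof uses the classical method of correctors from averaging theory.

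\begin{proposition}
Let $d=7$ and $\sigma_0=\sqrt2$. There exist $\alpha>0$ and a smooth $V$, satisfying Assumption \ref{A} with $\int_0^1r\kappa(r)^-\dd r<\infty$, for which $\bar P$ is not the only invariant measure.
\end{proposition}

\begin{proof}
Let $U(x)=\sum_k\cos(k\cdot x)$, where $k$ ranges over the $64$ unit vectors $7^{-1/2}(1,\pm1,\dots,\pm1)$. For a small $a\in(0,1]$, set
\[
V(x)=aU(x)+a^4|x|^2/2,\qquad\alpha=a^4.
\]
The hypotheses hold with $\kappa(r)=a^4-2a\|\nabla U\|_\infty/r$ for $r>0$. In this proof, $C$ denotes numerical constants, independent of $a$.

\medskip
\textit{Step 1:} \textbf{A test function.}
Write $H=\nabla^2U$, and $e=z/|z|$ for $z\in\R^7\setminus\{0\}$. Define
\[
h(x,z)=e\cdot H(x)e=-\sum_k(k\cdot e)^2\cos(k\cdot x),\qquad
\mathcal T=-\nabla U(x)\cdot\nabla_x-(H(x)z)\cdot\nabla_z.
\]
Then $\Delta_xh=-h=\mathcal T\log|z|$, and
\[
G:=-\mathcal Th=\nabla U\cdot\nabla_xh+2|He|^2-2h^2.
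\]
This is a trigonometric polynomial in $x$ whose coefficients are polynomials in $e$. Since $\sum_k(k\cdot e)^2=64/7$ and $\sum_k(k\cdot e)^4=64(3-2\sum_ie_i^4)/49$, its constant term is
\[
\bar G(e)=\frac12\sum_k(k\cdot e)^2-\sum_k(k\cdot e)^4\ge\frac{32}{7}-\frac{192}{49}>\frac12.
\]
Let $g$ be a trigonometric polynomial of the same kind with $\Delta_xg=\bar G-G$, and set $F=\log|z|-ah+a^2g$. Then $|\nabla_xF|\le Ca$, $|\nabla_zF|\le C/|z|$, and
\begin{equation}\label{eq:corrector}
(\Delta_x+a\mathcal T)F=a^2\bar G+a^3\mathcal Tg\ge a^2/2-Ca^3.
\end{equation}

\medskip
\textit{Step 2:} \textbf{Solutions with two atoms.}
The measure $m_t=\frac12(\delta_{Y_t}+\delta_{Y_t+Z_t})$ solves \eqref{eq:spde} when
\begin{align*}
\dd Y_t&=\big(-a\nabla U(Y_t)-a^4Y_t+a^4Z_t/2\big)\dd t+\sqrt2\,\dd B^0_t,\\
\dot Z_t&=-a\big(\nabla U(Y_t+Z_t)-\nabla U(Y_t)\big)-2a^4Z_t.
\end{align*}
Start this system from a point with $Z_0\ne0$. As $|\dot Z_t|\le C|Z_t|$, the process $Z$ never vanishes. As $\nabla U$ is bounded, $Z$ is bounded by a deterministic constant and $\sup_t\E_0|Y_t|^2<\infty$. The coefficients are Lipschitz, so the Krylov--Bogoliubov argument applies. Along some sequence $T\to\infty$, the averages $T^{-1}\int_0^T\cL(Y_t,Z_t)\,\dd t$ converge in Wasserstein distance of order one to a stationary law $\nu$ with finite second moment. The image $P^*$ of $\nu$ under $(x,z)\mapsto\frac12(\delta_x+\delta_{x+z})$ is an invariant measure.

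\medskip
\textit{Step 3:} \textbf{The two invariant measures differ.}
We have $|\dot Z_t+aH(Y_t)Z_t|\le C|Z_t|(a^4+|Z_t|)$. By It\^o's formula and \eqref{eq:corrector}, $F(Y_t,Z_t)$ is therefore the sum of a martingale and a process with derivative at least
\[
a^2/2-C\big(a^3+a^5|Y_t|+|Z_t|\big).
\]
But $F(Y_t,Z_t)$ is bounded above, because $Z$ is bounded. Taking expectations at time $T$, dividing by $T$ and passing to the limit, we find
\[
a^2/2\le C\int\big(a^3+a^5|x|+|z|\big)\,\nu(\dd x,\dd z).
\]
Suppose that $P^*=\bar P$. Then $\nu=\pi\otimes\delta_0$. Since $\pi\propto e^{-V}$ is bounded by $C$ times the centred Gaussian law with covariance $a^{-4}\mathrm{Id}$, we have $\int|x|\,\dd\pi\le Ca^{-2}$. Hence $a^2/2\le Ca^3$, which is false for small $a$.
\end{proof}

\end{document}
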